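# Uniqueness in non-line-of-sight imaging with unknown occlusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a uniqueness theorem for time-of-flight imaging around corners, in the non-linear model that includes surface normals and shadows. The hidden scene is a compact body, possibly non-convex and disconnected, with an unknown positive bounded measurable albedo. The data are three-bounce transients, recorded for nearby source and detector positions in an arbitrarily small open patch of a planar wall. For a generic smooth body, these data determine every surface point visible from the patch, and its albedo, among all bodies with $C^1$ boundary. This includes partly shadowed surfaces and surfaces in the "missing cone". The proof analyzes single and double tangent rays to find positions at which the earliest difference between two scenes is linear, and then applies a support theorem for densities on surfaces.

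## 1 Introduction

This paper addresses the uniqueness problem of non-line-of-sight (NLOS) imaging: does the light returning from a hidden scene determine that scene? We answer this for generic smooth scenes, in a model where the scene casts shadows on itself and the shadows are unknown.

In an NLOS experiment [19], a laser pulse strikes a wall at $x_1$, scatters from a hidden surface $S$, and is observed on its return to a wall point $x_2$. With the speed of light set to one, the standard three-bounce model [11, 18] is

$$
\tau(x_1,x_2,t)=\int_{V_{x_1}\cap V_{x_2}}\delta\big(t-|x_1-y|-|x_2-y|\big)\,\rho(y)\,m(x_1,x_2,y)\,dA(y). \tag{1.1}
$$

Here $V_x$ is the part of $S$ visible from $x$, $\rho$ is the albedo, and the weight $m$ depends on the normal to $S$. Both the weight and the domain of integration depend on the unknown surface.

Most reconstruction methods discard the shadows [5, 11]. If the normals are also discarded, confocal data ($x_1=x_2$) become spherical means [12], and Andersson's local uniqueness theorem applies [1]. The closest rigorous result is due to Qiu, Shi, Wang and Wu [13]. They treat a linear confocal model without occlusion, in which a vector field encodes albedo and orientation. They show that the data determine the divergence of this field, also from an open patch of the wall, and that divergence-free fields are invisible.

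Heide et al. [7] and Tsai et al. [18] invert models with occlusion numerically. Thrampoulidis et al. [16] exploit occluders whose positions are known. First-returning photons [17] and Fermat paths [21] recover the special surface points that produce discontinuities in the transients. Liu, Bauer and Velten [9] show that, for a finite wall, surfaces with certain orientations fall in a "missing cone" of spatial frequencies. Royo et al. [14] use a fourth bounce to reach such surfaces, and the survey [10] calls for further theory on these limitations. We know of no earlier uniqueness theorem for (1.1) with unknown shadows.

Our main result, Theorem 6.2, is as follows. Let $U$ be any non-empty open subset of the wall, and let $S$ bound an *admissible* smooth body. Then $\tau$, known near the diagonal of $U\times U$, determines $V_x$ and $\rho|_{V_x}$ for every $x\in U$, among all scenes with $C^1$ boundary. Nothing more can be determined, since (1.1) depends on nothing else. Admissibility is an explicit condition on tangent rays (Assumption 4.4), and it holds for a residual set of smooth bodies (Theorem 7.1). No genericity is required of the albedo or of the competing scene.

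The main obstacle is that shadows move non-analytically with $x_1$ and $x_2$, which prevents analytic continuation of the data. We therefore study the nearest points at which two scenes differ. We choose $x_1$ and $x_2$ so that one such point contributes first, and so that near it every point lit by $x_1$ is also seen by $x_2$. The early part of the difference of the data is then a linear transform with a kernel analytic in $x_2$.

Section 2 fixes notation. Section 3 specifies the model and proves the support theorem for the linear transform. Section 4 describes the motion of shadows, and Section 5 studies first arrivals. Uniqueness is proved in Section 6 and genericity in Section 7.

## 2 Definitions

We use the following conventions.

1. The wall is $W=\{y_3=0\}\cong\mathbb R^2$, and $\mathbb R^3_+=\{y_3>0\}$. For $v\in\mathbb R^3$, put $v'=(v_1,v_2)$. For $e\in\mathbb R^2$, $e^\perp$ is its rotation through a right angle. Area measure is $dA$.
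2. For $x\in W$ and $y\in\mathbb R^3_+$, put
$$\omega(x,y)=\frac{x-y}{|x-y|},\qquad \pi_x(y)=\frac{y'-x}{y_3}.$$
The fibers of $\pi_x$ are the rays from $x$. If $a=\pi_x(y)$, then $\omega'=-a/\sqrt{1+|a|^2}$. The map $a\mapsto\omega'$ is injective and has negative definite differential.

**Definition 2.1.** A *body* is a compact three-dimensional $C^1$ submanifold $K\subset\mathbb R^3_+$, with boundary $S$ and outward unit normal $n$. Its *visible part* from $x\in W$ is
$$V_x=\{y\in S:\ [x,y)\cap K=\emptyset,\ n(y)\cdot(x-y)>0\}.$$
A segment $[x,y]$, with $x\in W$ and $y\in\mathbb R^3_+$, is *unblocked* if it misses the interior of $K$. A point $z\in S\cap[x,y]$ is a *tangency point* if $n(z)\cdot(y-x)=0$.

On an unblocked segment, every point of $S\cap[x,y)$ is a tangency point. At a tangency point $n'\ne0$, and we put $e=(n')^\perp/|n'|$. The tangency points of all rays from $x$ form the critical set $\Gamma_x$ of $\pi_x|_S$. On $\Gamma_x$, the image of $d(\pi_x|_S)$ is $\mathbb Re$.

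**Definition 2.2.** A vector $p\in\mathbb R^2$ is a *subgradient* of $r:\mathbb R^2\to[0,\infty]$ at $x$ if $r(x)<\infty$ and $r(x+v)\ge r(x)+p\cdot v-o(|v|)$.

We need two standard facts. For the first, see [4].

**Lemma 2.3.** *If $r$ is lower semicontinuous and $r(x)<\infty$, there are points $x_k\to x$, with $r(x_k)\to r(x)$, at which $r$ has a subgradient.*

*Proof.* Take a minimizer $x_k$ of $r+k|\cdot-x|^2$. ∎

**Theorem 2.4** (Whitney [20]; see [6, Chapter VI]). *Let $S$ be a smooth closed surface. The smooth maps $S\to\mathbb R^2$ with the following properties form an open dense set. All critical points are folds or cusps. Each fiber contains at most two critical points, and if it contains two, they are folds whose image curves cross transversally.*

*For such a map, the critical set is a smooth closed one-manifold, and there are finitely many cusps and crossings. These objects vary smoothly with the map.*

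## 3 Physical model

A *scene* is a pair $(K,\rho)$, where $K$ is a body, $\rho\in L^\infty(S)$, and $\rho>0$ almost everywhere. Fix a known positive real-analytic reflectance law $b$ on $(\mathbb S^2)^3$. The Lambertian law is $b=1$. With $\omega_i=\omega(x_i,y)$, the path length and the weight in (1.1) are

$$
\ell=|x_1-y|+|x_2-y|,\qquad m=b(n,\omega_1,\omega_2)\prod_{i=1}^2\frac{y_3\,(n\cdot\omega_i)}{|x_i-y|^3}. \tag{3.1}
$$

The weight contains the inverse square laws and the cosines at the wall and at the surface. We interpret $\tau(x_1,x_2,\cdot)$ as the push-forward under $\ell$ of the measure $\rho m\,dA$ on $V_{x_1}\cap V_{x_2}$.

### 3.1 Analysis of the linear transform

Support theorems for Radon transforms with analytic weights go back to Boman and Quinto [2]. We need one in which the weight is only measurable in the point. Steps 1–3 below adapt the proof of Kashiwara's watermelon theorem [8, Theorem 9.6.6], [15], as applied to the Radon transform in [3].

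**Proposition 3.1.** *Let $\Sigma\subset\mathbb R^3$ be a finite union of compact $C^1$ surfaces. Let $\alpha(z,\xi)$ be measurable in $z\in\Sigma$, and even and homogeneous of degree zero in $\xi\in\mathbb R^3\setminus0$. Assume that it extends holomorphically to a cone $|\operatorname{Im}\xi|<\delta_0|\operatorname{Re}\xi|$, with a bound independent of $z$ and $\xi$.*

*Let $z_0\in\mathbb R^3$, $\theta_0\in\mathbb S^2$ and $s_0=z_0\cdot\theta_0$. Suppose that $\alpha(z,\cdot)=0$ when $z\cdot\theta_0>s_0$. Suppose also that, for $\theta$ near $\theta_0$, the push-forward $\mu_\theta$ of $\alpha(z,\theta)\,dA$ under $z\mapsto z\cdot\theta$ vanishes on a fixed neighborhood of $s_0$.*

*Then $\alpha(z,\nu(z))=0$ for almost every $z\in\Sigma$ near $z_0$, where $\nu(z)$ is a unit normal to $\Sigma$.*

*Proof.* We may take $z_0=0$ and $\theta_0=(0,0,1)$. For $\lambda\ge1$ and $u,\eta\in\mathbb R^3$, set

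$$
F(\xi)=\int_\Sigma e^{-iz\cdot\xi}\alpha(z,\xi)\,dA,\qquad
\mathcal T(u,\eta)=\Big(\frac\lambda{2\pi}\Big)^{3/2}\int e^{-\lambda|\xi-\eta|^2/2+i\lambda u\cdot\xi}F(\lambda\xi)\,d\xi.
$$

Since $F$ is bounded, $|\mathcal T|\le C$. All constants below are independent of $\lambda$.

*Step 1: the support condition.* There is $\delta_1>0$ such that

$$
|\mathcal T|\le C\lambda^{3/2}e^{-\lambda u_3^2/2}\qquad\text{for }|\eta|\ge1,\ 0\le u_3\le\delta_1. \tag{3.2}
$$

To see this, deform $\xi_3$ to $\xi_3+iu_3\chi(\xi)$, where $0\le\chi\le1$ is smooth, equals one for $|\xi-\eta|\le\delta_1$, and is supported in $|\xi-\eta|<2\delta_1$. For small $\delta_1$ the deformation takes place in the domain of holomorphy. The factor $F(\lambda\xi)$ stays bounded, because $z_3\le0$ on the support of $\alpha$. The real part of the remaining exponent is at most

$$-\tfrac\lambda2\big(|\xi-\eta|^2+\chi u_3^2\big)\le-\tfrac\lambda2\max(|\xi-\eta|,u_3)^2.$$

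Integration gives (3.2).

*Step 2: the measured directions.* Choose $\kappa>0$ and a small open cap $\Theta$ about $\theta_0$ such that $\mu_\theta=0$ on $(-\kappa,\kappa)$ for $\theta\in\Theta$. For large $M$, the compact set
$$E_1=\{|\eta'|\le2,\ M\le|\eta_3|\le2M\}$$
lies in the open double cone over $\Theta$. If $\eta\in E_1$, the points $\xi$ outside this cone contribute an exponentially small term to $\mathcal T$. Since $\alpha$ is even, the rest is

$$
\Big(\frac\lambda{2\pi}\Big)^{3/2}\int_\Theta\int\int_{\mathbb R}\sigma^2e^{-\lambda|\sigma\theta-\eta|^2/2+i\lambda\sigma(u\cdot\theta-s)}\,d\sigma\,d\mu_\theta(s)\,d\theta.
$$

The inner integral is $O(e^{-\lambda(u\cdot\theta-s)^2/2})$, and $|s|\ge\kappa$. Thus, for some $c>0$,

$$|\mathcal T|\le Ce^{-c\lambda}\qquad\text{for }|u|\le\kappa/2,\ \eta\in E_1. \tag{3.3}$$

*Step 3: the other directions.* Fix $|u'|\le\kappa/4$ and $1\le|\eta'|\le2$. The function $e^{\lambda\eta_3^2/2}\mathcal T$ is entire in $\zeta=u_3-i\eta_3$. Multiplying it by $e^{\lambda\zeta^2/2}$ shows that

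$$v(u_3,\eta_3)=\lambda^{-1}\log\frac{|\mathcal T|}{C\lambda^{3/2}}+\frac{u_3^2}2$$

is subharmonic. Let $d=\min(\delta_1,\kappa/4,\sqrt c)$ and $0<\beta\le d/2$, and consider the rectangle $[-\beta,d]\times[-M,M]$. We have $v\le\beta^2/2$ on its left side. By (3.2), $v\le0$ on its right side. By (3.3), $v\le-c/2$ on the other two sides. With $\gamma=\pi/(d+\beta)$, the maximum principle gives

$$v\le\frac{\beta^2}2-\frac c2\,\sin\big(\gamma(u_3+\beta)\big)\frac{\cosh\gamma\eta_3}{\cosh\gamma M}.$$

For $|u_3|\le\beta/2$, the right side is at most $\beta^2/2-c_1\beta$, where $c_1>0$ is independent of $\beta$. Fix $\beta$ so small that this is negative. Then $\mathcal T$ is exponentially small, uniformly for $u$ near $0$ and $\eta$ in the shell
$$E=E_1\cup\{1\le|\eta'|\le2,\ |\eta_3|\le M\}.$$

*Step 4: rescaling at a point of $\Sigma$.* Take a smooth $\psi\ge0$, supported in the interior of $E$, which does not vanish identically on any line through $0$. Then

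$$\int\psi(\eta)\mathcal T(u,\eta)\,d\eta=\int\psi_\lambda(\xi)e^{i\lambda u\cdot\xi}F(\lambda\xi)\,d\xi,$$

where $\psi_\lambda$ is a Gaussian mollification of $\psi$. Let $\chi_1\in C_c^\infty(\mathbb R^3\setminus0)$ equal one near $E$. Inserting $\chi_1$ causes an exponentially small error. Hence, for $u$ near $0$,

$$
\lambda^2\int_\Sigma\Psi_\lambda\big(z,\lambda(u-z)\big)\,dA(z)\to0,\qquad
\Psi_\lambda(z,X)=\int\chi_1\psi_\lambda\,\alpha(z,\xi)e^{iX\cdot\xi}\,d\xi. \tag{3.4}
$$

Since $\chi_1\psi_\lambda\to\psi$ in $C_c^\infty$, the functions $\Psi_\lambda$ converge uniformly and are uniformly $O((1+|X|)^{-3})$. Also, the area of $\Sigma$ in a ball of radius $s$ is $O(s^2)$.

Almost every $u\in\Sigma$ is a Lebesgue point of $z\mapsto\alpha(z,\cdot)\in C(\mathbb S^2)$ on one of the surfaces, and a point of density zero for the rest of $\Sigma$. At such a point, with $\nu=\nu(u)$, the limit in (3.4) equals

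$$\int_{X\cdot\nu=0}\int\psi(\xi)\alpha(u,\xi)e^{iX\cdot\xi}\,d\xi\,dX=(2\pi)^2\alpha(u,\nu)\int_{\mathbb R}\psi(\sigma\nu)\,d\sigma.$$

The last integral is positive, so $\alpha(u,\nu)=0$. ∎

We apply this to ellipsoids with one fixed focus.

**Theorem 3.2.** *Let $\Sigma\subset\mathbb R^3_+$ be a finite union of compact $C^1$ surfaces, and fix $x_1\in W$. Choose the normal $n$ measurably, almost everywhere on $\Sigma$, so that $n\cdot\omega_1\ge0$. Let $f\in L^\infty(\Sigma)$ vanish where $n\cdot\omega_1=0$. Suppose that*
$$\int_\Sigma\delta(t-\ell)\,f\,m\,dA=0\qquad\text{for }t<t_1,$$
*for every $x_2$ in an open set $\Omega\subset W$. Then, for every $x_2\in\Omega$, $f=0$ almost everywhere on $\{\ell<t_1\}$.*

*Proof.* Take $x_1=0$ and write $\varrho=|x_2-y|$. The polar equation of a conic suggests the coordinates

$$Z(y)=\frac{(y',1)}{|y|},\qquad \xi=\Big(\frac{x_2}t,\ \frac{t^2-|x_2|^2}{2t}\Big).$$

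The map $Z$ on $\mathbb R^3_+$ and the map $(x_2,t)\mapsto\xi$ on $\{t>|x_2|\}$ are both diffeomorphisms onto $\{|\xi'|<1,\ \xi_3>0\}$. We have

$$\xi\cdot Z-1=(t-\ell)\,\frac{t-|y|+\varrho}{2t|y|}, \tag{3.5}$$

and the fraction is positive. Thus the ellipsoids become planes, and
$$\delta(t-\ell)=\frac{\varrho}{t|y|}\,\delta(\xi\cdot Z-1).$$

Put $g=\nabla_y(\xi\cdot Z)=\big(\xi'+(\xi\cdot Z)\omega_1\big)/|y|$, an invertible linear function of $\xi$. On the ellipsoid $\ell=t$,
$$t|y|\,g=\varrho(\omega_1+\omega_2),\qquad t^2-|x_2|^2=|y|\varrho\,|\omega_1+\omega_2|^2.$$
Therefore

$$\omega_2=\frac{2(\omega_1\cdot g)g}{|g|^2}-\omega_1,\qquad \varrho=\frac{|y|^3|g|^2}{1-|\xi'|^2}. \tag{3.6}$$

Use the first formula in (3.6) to define $\omega_2$ for all $\xi\ne0$. Substitution in (3.1) gives

$$
fm\,\delta(t-\ell)=\frac{(1-|\xi'|^2)^2}{t|\xi|^4}\,\alpha\,\delta(\xi\cdot Z-1),\qquad
\alpha=f\,\frac{y_3^2\,|\xi|^4}{|y|^{10}|g|^4}\,(n\cdot\omega_1)(n\cdot\omega_2)\,b(n,\omega_1,\omega_2).
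$$

The amplitude $\alpha$ is even and homogeneous of degree zero in $\xi$. By compactness, it has a uniformly bounded holomorphic extension to a cone about $\mathbb R^3\setminus0$. We transfer it to $Z(\Sigma)$, absorbing the area Jacobian.

Suppose that, for some $x_2\in\Omega$, the minimum $t_0$ of $\ell$ on the essential support of $f$ is less than $t_1$. Let it be attained at $y_0$, and let $\xi_0$ correspond to $(x_2,t_0)$. By (3.5), $\xi_0\cdot Z\le1$ on this support, with equality at $y_0$.

Write $\xi=\theta/s$ with $|\theta|=1$. The hypothesis says that $\mu_\theta(s)$ vanishes as a distribution near $(\xi_0/|\xi_0|,1/|\xi_0|)$. By weak continuity in $\theta$, it vanishes there for each $\theta$. Proposition 3.1 now gives $\alpha=0$ when $\xi$ is normal to $Z(\Sigma)$, almost everywhere near $Z(y_0)$.

For such $\xi$, the vector $g$ is parallel to $n$, so $n\cdot\omega_2=n\cdot\omega_1$ by (3.6). Hence $f=0$ almost everywhere near $y_0$, a contradiction. ∎

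## 4 Analysis of shadows – single and double tangent rays

Let $L=[x,y]$ be unblocked for a body $K$, with finitely many tangency points $z_j$, and put $n_j=n(z_j)$. The endpoint $y$ may be one of them. Define the open cone
$$C(x,y)=\{w\in\mathbb R^2\setminus0:\ w\cdot n_j'>0\ \text{ for all }j\}.$$
Write $K=\{\Phi\le0\}$, with $\Phi\in C^1$ and $\nabla\Phi\ne0$ on $S=\{\Phi=0\}$.

For a nearby segment $L^1=[x^1,y^1]$, let $L^1(h)$ be its point at height $h$. Given a small $\delta>0$, its *$j$th piece* is the part whose height is within $\delta$ of that of $z_j$.

**Lemma 4.1.** *Given $\kappa>0$, the following hold for all small $\delta$ and all segments $L^1,L^2$ sufficiently close to $L$.*

*(a) If $y^1\notin\operatorname{int}K$, then $[x^1,y^1)$ can meet $K$ only in its pieces. If, in addition, $y^1\in S$ and $y$ is not a tangency point, then $n(y^1)\cdot(x^1-y^1)>0$.*

*(b) There is $c>0$ with the following property. If, on the $j$th piece, the displacement $D=L^2(h)-L^1(h)$ satisfies $D\cdot n_j\ge\kappa|D|$, then $\Phi(L^2(h))\ge\Phi(L^1(h))+c|D|$.*

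*Proof.* Away from $y$ and the $z_j$, the segment $L$ has positive distance from $K$. If $y\in S$ is not a tangency point, then $\Phi$ has negative derivative along $L$, and along $L^1$, near the endpoint. This proves (a). Part (b) follows from the continuity of $\nabla\Phi$ at $z_j$. ∎

In particular, the relation $y\in V_x$ is open in $W\times S$.

**Corollary 4.2.** *Let $w\in C(x,y)$. Let $x^1\neq x^2$ be close to $x$, let $y^1$ be close to $y$, and let the direction of $x^2-x^1$ be close to that of $w$. If $[x^1,y^1]$ is unblocked, then $[x^2,y^1)\cap K=\emptyset$. If also $y^1\in S$, then $y^1\in V_{x^2}$.*

*Proof.* Apply Lemma 4.1 with $D=(1-h/y_3^1)(x^2-x^1)$. If $y$ is a tangency point and $y^1\in S$, the lower bound in (b) is linear in $y^1_3-h$. This gives $n(y^1)\cdot(x^2-y^1)>0$. ∎

Two shadows may move in opposite directions, so that no displacement of the viewpoint makes both recede. The following configuration is the one that matters.

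**Definition 4.3.** Points $z_1,z_2\in\Gamma_x$ on different rays form a *balanced pair* if

$$\det\big(e(z_1),e(z_2)\big)=0,\qquad \big(\omega'(x,z_1)-\omega'(x,z_2)\big)\cdot e(z_1)=0. \tag{4.1}$$

For such a pair we put $P=\frac12\big(\omega'(x,z_1)+\omega'(x,z_2)\big)$.

**Assumption 4.4.** The body $K$ is smooth, and the following hold at $x\in W$.

1. The map $\pi_x|_S$ has the properties in Theorem 2.4. In particular, a ray has at most two tangency points, and their vectors $n'$ are linearly independent.
2. Tangency points on different double tangent rays have non-parallel vectors $e$.
3. At each point of $\Gamma_x$, the vector $\mathbf c=(e,\ \omega'\cdot e)$ and its derivatives along $\Gamma_x$ span $\mathbb R^3$.
4. Each balanced pair consists of folds on single tangent rays, and is a non-degenerate solution of (4.1) on $\Gamma_x\times\Gamma_x$.
5. For each balanced pair and each $y\in S$ on either of its rays, the distance $R=|x-y|$ satisfies $\nabla_xR\ne P$.

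In (5), the pair is continued to nearby $x$ by the implicit function theorem. The point $y$ is continued as the tangency point, or as a transversal intersection, of the moving ray.

A smooth body is *admissible* if Assumption 4.4 holds on a dense subset of $W$.

**Lemma 4.5.** *Assumption 4.4 is an open condition on $(x,K)$, with the $C^\infty$ topology on bodies. When it holds, there are finitely many balanced pairs and points $y$ as in (5), and those for nearby $(x,K)$ are exactly their continuations.*

*Proof.* Conditions (1)–(3) are open by Theorem 2.4 and compactness. We claim that balanced pairs for nearby data cannot converge to two points on the same ray.

Distinct limit points are excluded by (1). If both points converge to a fold, the chord between their images under $\pi_x$ has limiting direction $e$. Dividing the second equation in (4.1) by its length gives $e\cdot(D_a\omega')e=0$, which is false. At a cusp, the normal form $(s,\sigma)\mapsto(s,\sigma^3-s\sigma)$ shows that the angle of $e$ has non-zero derivative along $\Gamma_x$. This persists under perturbation and excludes the first equation in (4.1).

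So every limit of balanced pairs is a balanced pair. The remaining assertions follow from (4), compactness and the implicit function theorem. ∎

## 5 Properties of the first arrivals

Let $(K,\rho)$ and $(\tilde K,\tilde\rho)$ be two scenes. Let $G$ be the open set of points near which $K=\tilde K$ and $\rho=\tilde\rho$ almost everywhere. Its complement $A$ is a compact subset of $K\cup\tilde K$. Define

$$r(x)=\min\{|x-y|:\ y\in A,\ [x,y]\text{ is unblocked for }K\},$$

with $\min\emptyset=\infty$. Being unblocked is a closed condition, so $r$ is lower semicontinuous. We will use the following observation repeatedly.

$(*)$ *Suppose that $[x,y)$ misses one of the two bodies and that $[x,y]$ meets $A$. If $z$ is its first point in $A$, then $[x,z)$ misses both bodies, and $r(x)\le|x-z|$.*

In the rest of this section, $K$ satisfies Assumption 4.4 at $x$, and $p$ is a subgradient of $r$ at $x$. Let $Y$ be the set of minimizers in the definition of $r(x)$. For $y\in Y$, put $q(y)=\omega'(x,y)-p$. The map $q$ is injective on $Y$.

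**Lemma 5.1.** *The set $Y$ is finite. If $y\in Y$ and $n_j$ are the normals at the tangency points of $[x,y]$, then*
$$q(y)=\sum_j\lambda_jn_j',\qquad\lambda_j\ge0. \tag{5.1}$$

*Proof.* For $w\in C(x,y)$ and small $\varepsilon>0$, Corollary 4.2 gives $r(x+\varepsilon w)\le|x+\varepsilon w-y|$. Hence $q(y)\cdot w\ge0$. Since the $n'_j$ are independent, this is (5.1).

At most one point of $Y$ has $q=0$, and finitely many lie on double tangent rays. Any other lies on a ray whose tangency point is a zero of $(\omega'-p)\cdot e=(-p,1)\cdot\mathbf c$. By Assumption 4.4(3), this function has no zero of infinite order on the compact curve $\Gamma_x$. So it has finitely many zeros. ∎

The next lemma shows that the second scene introduces no new tangencies.

**Lemma 5.2.** *If $y\in Y$, then $[x,y)\subset G$ and $y\in S\cup\tilde S$. The segment $[x,y]$ is unblocked for both bodies, and has the same tangency points, with the same normals, for both.*

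*Proof.* Minimality gives $[x,y)\subset G$. The points just before $y$ lie outside $K$, hence outside $\tilde K$, so $y\in S\cup\tilde S$. It remains to consider a tangency at $y$.

Suppose that $y$ is a tangency point for one body, but is not a point of $S\cap\tilde S$ with $n=\tilde n$. Then $(S\cup\tilde S)\cap O\subset A$ for a neighborhood $O$ of $y$. By tangency, $S\cup\tilde S$ contains points $y_s=y+s\omega+o(s)$ as $s\downarrow0$, where $\omega=\omega(x,y)$.

Fix $w\in C(x,y)$, and choose $\varepsilon=\varepsilon(s)>0$ with $|y_s-y-s\omega|=o(\varepsilon)$ and $\varepsilon=o(s)$. At height $h$, the segment $[x+\varepsilon w,y_s]$ is displaced from $[x,y]$ by $(1-h/y_3)\varepsilon w+o(\varepsilon)$. By Lemma 4.1(b), it misses $K$ near each tangency point other than $y$. So for small $s$ it can meet $K$ only in $O$.

Its first point in $K\cup\{y_s\}$ therefore belongs to $A$. Hence
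$$r(x+\varepsilon w)\le|x+\varepsilon w-y_s|=r(x)-s+o(s).$$
The subgradient gives $r(x+\varepsilon w)\ge r(x)-O(\varepsilon)$, a contradiction. ∎

Using (5.1), define
$$N_y(w)=\sum_j\lambda_j|n_j'\cdot w|.$$
This will measure the delay of the contribution from $y$ when the source and detector are separated in the direction $w$. If $w\in C(x,y)$, then $N_y(w)=q(y)\cdot w$. Call $w$ *transverse* if $n'_j\cdot w\ne0$ at every tangency point of every segment $[x,y]$, $y\in Y$. This excludes finitely many lines.

**Lemma 5.3.** *There are $y^*\in Y$ and a transverse $w\in C(x,y^*)$ for which one of the following holds.*

*(i) The point $y^*$ is the only minimizer of $y\mapsto N_y(w)$.*

*(ii) There are exactly two minimizers, $y^*$ and $y^{**}$, and their rays carry a balanced pair with $P=p$.*

*Proof.* If $q(y^*)=0$ for some $y^*$, then any transverse $w\in C(x,y^*)$ gives (i). Assume from now on that $q\neq0$ on $Y$, and put $N=\min_yN_y$.

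Suppose first that $N(w_0)=0$ for some $w_0\ne0$. If $N_y(w_0)=0$, then exactly one $\lambda_j$ is positive, $q(y)\perp w_0$, and $N_y(w)=|q(y)\cdot w|$. For transverse $w$ near $\pm w_0$, the minimizers are those among these points with the least $|q(y)|$. Since $q$ is injective, there is one such point, or there are two with opposite values of $q$. In the latter case, their tangency points with $\lambda_j>0$ satisfy (4.1), and $P=p$. If $y^*$ is a minimizer, one of $\pm w_0$ lies in the closure of $C(x,y^*)$. So we can take $w$ in that cone.

Suppose instead that $N>0$ on $\mathbb R^2\setminus0$. Then every $y\in Y$ lies on a double tangent ray and has $\lambda_1,\lambda_2>0$. The set $\{N_y\le1\}$ is a parallelogram, each vertex of which is orthogonal to $n'_1$ or $n'_2$. Let $w_0$ have maximal length in the union of these parallelograms. It is a vertex of each one that contains it. By Assumption 4.4(2), only one does, say that of $y^*$. Again one of $\pm w_0$ lies in the closure of $C(x,y^*)$, and a nearby $w$ gives (i). ∎

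Let $B(x_1,x_2)$ consist of the points of $(V_{x_1}\cap V_{x_2})\cup(\tilde V_{x_1}\cap\tilde V_{x_2})$, except those which lie in $G$ and in both intersections. Only points of $B(x_1,x_2)$ contribute to $\tau-\tilde\tau$.

**Lemma 5.4.** *Let $w$ be transverse, and let $\varepsilon\downarrow0$ along a sequence. Suppose that*
$$x_1=x+o(\varepsilon),\qquad x_2=x+\varepsilon w+o(\varepsilon),\qquad y_\varepsilon\in B(x_1,x_2),$$
*and that $\ell_\varepsilon=|x_1-y_\varepsilon|+|x_2-y_\varepsilon|\le2r(x)+o(1)$. Then, along a subsequence, $y_\varepsilon\to y\in Y$ and*

$$\liminf\frac{\ell_\varepsilon-2r(x)}{\varepsilon}\ \ge\ p\cdot w+N_y(w). \tag{5.2}$$

*Proof.* The point $y_\varepsilon$ is visible from both $x_1$ and $x_2$ in one of the scenes. At least one segment $[x_i,y_\varepsilon]$ meets $A$, since otherwise $y_\varepsilon\notin B$. By $(*)$, its first point $z_\varepsilon$ in $A$ satisfies
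$$r(x)-o(1)\le r(x_i)\le|x_i-z_\varepsilon|\le|x_i-y_\varepsilon|\le r(x)+o(1).$$
Thus $z_\varepsilon-y_\varepsilon\to0$, and a subsequence converges to some $y\in Y$.

Let $z_j$ be the tangency points of $[x,y]$. By Lemma 5.2, Lemma 4.1 applies to both bodies with these points. Put $i(j)=1$ if $w\cdot n'_j>0$, and $i(j)=2$ otherwise. Then

$$(x_{i(j)}-x)\cdot n'_j=\varepsilon\min(0,w\cdot n'_j)+o(\varepsilon). \tag{5.3}$$

For $z_j\ne y$, the $j$th pieces of both segments $[x_1,y_\varepsilon]$ and $[x_2,y_\varepsilon]$ lie in $G$. They therefore miss both bodies.

Let $i=i(j)$ if $y=z_j$ for some $j$, and let $i=1$ otherwise. We claim that this particular segment $[x_i,y_\varepsilon]$ meets $A$. If not, then $y_\varepsilon\in G\cap V_{x_i}\cap\tilde V_{x_i}$. Apply Lemma 4.1(a) to the other segment and, if $y$ is a tangency point, apply Lemma 4.1(b) to its last piece. This shows that $y_\varepsilon$ is also visible from the other wall point in both scenes, contrary to $y_\varepsilon\in B$. So we may take $z_\varepsilon$ to be the first point of $A$ on $[x_i,y_\varepsilon]$, and again $z_\varepsilon\to y$.

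Fix $k\in\mathbb R^2$ with

$$k\cdot n'_j>\min(0,w\cdot n'_j)\qquad\text{for all }j, \tag{5.4}$$

and put $\hat x=x+\varepsilon k$. We show that $[\hat x,z_\varepsilon]$ is unblocked for $K$ by checking each piece.

- If $z_j=y$, compare it with the unblocked segment $[x_i,z_\varepsilon]$. The displacement is a non-negative multiple of $\hat x-x_{i(j)}$.
- If $z_j\ne y$, compare it with $[x_{i(j)},y_\varepsilon]$. Since $x_i,z_\varepsilon,y_\varepsilon$ are collinear, the displacement at height $h$ is
$$\Big(1-\frac h{z_{\varepsilon,3}}\Big)(\hat x-x_i)-\Big(1-\frac h{y_{\varepsilon,3}}\Big)(x_{i(j)}-x_i)=\Big(1-\frac h{y_3}\Big)(\hat x-x_{i(j)})+o(\varepsilon).$$

In both cases, (5.3) and (5.4) allow us to apply Lemma 4.1(b). Together with Lemma 4.1(a), this shows that the segment is unblocked. Consequently
$$r(x)+\varepsilon p\cdot k-o(\varepsilon)\le r(\hat x)\le|\hat x-z_\varepsilon|\le|\hat x-y_\varepsilon|.$$
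Expanding the two distances in $\ell_\varepsilon$ about $\hat x$ gives

$$
\begin{aligned}
\ell_\varepsilon&=2|\hat x-y_\varepsilon|+\varepsilon\,(w-2k)\cdot\omega'(x,y)+o(\varepsilon)\\
&\ge2r(x)+\varepsilon\,p\cdot w+\varepsilon\,q(y)\cdot(w-2k)-o(\varepsilon).
\end{aligned}
$$

The $n'_j$ are independent, so we can let $k$ tend to a vector giving equality in (5.4). Then $q(y)\cdot(w-2k)\to N_y(w)$ by (5.1). This proves (5.2). ∎

## 6 Uniqueness of the reconstruction

Fix a non-empty open set $U\subset W$ and $0<T\le\infty$. In this section we assume that

$$\tau(x_1,x_2,t)=\tilde\tau(x_1,x_2,t)\quad\text{for }t<2T\text{ and }(x_1,x_2)\text{ in a neighborhood of the diagonal of }U\times U. \tag{6.1}$$

**Proposition 6.1.** *Suppose that Assumption 4.4 holds at $x\in U$, that $r(x)<T$, and that $p$ is a subgradient of $r$ at $x$. Then there are a balanced pair with $P=p$ and a point $y\in S$ on one of its rays with $|x-y|=r(x)$.*

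*Proof.* Take $y^*$ and $w$ from Lemma 5.3, and put $N^*=N_{y^*}(w)$. Choose $\gamma>0$ with $N_y(w)>N^*+\gamma$ for every $y\in Y$ that is not a minimizer. Let $O$ be a fixed small neighborhood of the set of minimizers. Set

$$x_1=x+\varepsilon^2w,\qquad\Omega=\{x_2:\ |x_2-x-\varepsilon w|<\varepsilon^2\},\qquad t_1=2r(x)+\varepsilon(p\cdot w+N^*+\gamma).$$

For small $\varepsilon$ we have $t_1<2T$, and Lemma 5.4 gives

$$B(x_1,x_2)\cap\{\ell<t_1\}\subset O\qquad\text{for all }x_2\in\Omega. \tag{6.2}$$

The path through $y^*$ has length $2r(x)+\varepsilon(p\cdot w+N^*)+O(\varepsilon^2)<t_1$.

By Lemma 5.2, Corollary 4.2 applies to $[x,y^*]$ for both bodies. Applied to the pair $x,x_1$, it shows that $y^*\in V_{x_1}$ if $y^*\in S$, and that $y^*\in\tilde V_{x_1}$ if $y^*\in\tilde S$. Applied to $x_1,x_2$, it shows that

$$V_{x_1}\subset V_{x_2},\qquad\tilde V_{x_1}\subset\tilde V_{x_2} \tag{6.3}$$

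within a neighborhood of $y^*$ independent of $\varepsilon$.

Suppose that case (i) of Lemma 5.3 holds. We may take $O$ inside this neighborhood. On $\Sigma=S\cup\tilde S$, put
$$f=\rho\,\mathbf 1_{V_{x_1}\cap O}-\tilde\rho\,\mathbf 1_{\tilde V_{x_1}\cap O}.$$
Almost everywhere on $V_{x_1}\cap\tilde V_{x_1}$ the two tangent planes agree, and so do the normals, since both face $x_1$. By (6.1)–(6.3),
$$0=\tau-\tilde\tau=\int_\Sigma\delta(t-\ell)\,f\,m\,dA\qquad\text{for }t<t_1,\ x_2\in\Omega.$$
Theorem 3.2 gives $f=0$ almost everywhere near $y^*$.

Near $y^*$ we have $S=V_{x_1}$ and $\tilde S=\tilde V_{x_1}$. Since both albedos are positive, the surfaces, their outward normals and their albedos agree there. As $y^*\in S\cup\tilde S$, we get $y^*\in G$. This contradicts $y^*\in A$.

So case (ii) holds. Suppose that neither $y^*$ nor $y^{**}$ lies on $S$, and choose $O$ disjoint from $S$. By (6.2), for $t<t_1$ the measure $\tilde\tau-\tau$ is the contribution of $\tilde S\cap O$ alone. It is non-negative, and it has positive mass coming from a neighborhood of $y^*$. This contradicts (6.1). Hence one of the two points lies on $S$, as required. ∎

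We can now prove the main result.

**Theorem 6.2.** *Let $(K,\rho)$ be a scene with $K$ admissible, and let $(\tilde K,\tilde\rho)$ be any scene. If (6.1) holds, then for every $x\in U$,*
$$V_x\cap\{|y-x|<T\}=\tilde V_x\cap\{|y-x|<T\},$$
*and $\rho=\tilde\rho$ almost everywhere on this set.*

*Proof.* We first show that $r\ge T$ at every point $x_0\in U$ where Assumption 4.4 holds. Suppose that $r(x_0)<T$. By Corollary 4.2, applied to a minimizing segment, $r<T$ on a non-empty open set $U_0\subset U$ arbitrarily close to $x_0$.

By Lemma 4.5, we may suppose that Assumption 4.4 holds throughout $U_0$. The data in its condition (5) are then given by finitely many smooth pairs $(R_i,P_i)$ on $U_0$, with $\nabla R_i\ne P_i$. After shrinking $U_0$, any two of the $R_i$ are either identical or nowhere equal.

By Proposition 6.1, $r(x)$ is one of the numbers $R_i(x)$ wherever $r$ has a subgradient in $U_0$. By Lemma 2.3, this holds at every $x\in U_0$. Take $U_0$ connected, so that the distinct $R_i$ are ordered. Let $R_i$ be the largest one that equals $r$ at some point $x$. Lower semicontinuity forces $r=R_i$ near $x$.

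Thus $\nabla R_i(x)$ is a subgradient of $r$ at $x$. Proposition 6.1 gives an index $j$ with $R_j(x)=R_i(x)$ and $P_j(x)=\nabla R_i(x)$. Then $R_j\equiv R_i$, so $P_j(x)=\nabla R_j(x)$, a contradiction.

So $r\ge T$ on a dense subset of $U$. Now let $x\in U$, let $y\in V_x\cup\tilde V_x$ with $|y-x|<T$, and let $z\in(x,y]$. For $\hat x$ near $x$, the segment $[\hat x,z)$ misses one of the bodies and has length less than $T$. Choosing $\hat x$ with $r(\hat x)\ge T$, we see from $(*)$ that $z\notin A$. Hence $[x,y]\subset G$, which proves the theorem. ∎

Strictly convex bodies need no genericity.

**Corollary 6.3.** *Theorem 6.2 also holds when $K$ is any strictly convex body with $C^1$ boundary.*

*Proof.* A ray has at most one tangency point, so (5.1) and Lemma 5.2 hold as before. By (5.1), if $y\in Y$ and $q(y)\ne0$, then $\pi_x(y)$ minimizes the strictly convex function $\sqrt{1+|a|^2}+p\cdot a$ on the convex set $\pi_x(K)$. So $Y$ has at most one point with $q\neq0$, and at most one with $q=0$.

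Case (i) of Lemma 5.3 therefore holds. Lemma 5.4 and the proof of Proposition 6.1 exclude this case when $x\in U$ and $r(x)<T$. By Lemma 2.3, $r\ge T$ on $U$, and we conclude as above. ∎

**Remark.** Theorem 6.2 concerns exact data and gives no stability estimate. It is consistent with the practical invisibility of the missing cone described in [9]. We do not know whether admissibility can be dropped for all non-convex bodies, or whether exactly confocal data suffice. Interreflections within the scene are not part of the model (1.1).

## 7 Generic scenes

It remains to show that admissibility is a generic property.

**Theorem 7.1.** *Let $\mathcal M$ be a compact smooth three-manifold with boundary, not necessarily connected. The embeddings $\mathcal M\to\mathbb R^3_+$ with admissible image form a residual, and hence dense, set in the $C^\infty$ topology.*

*Proof.* Fix $x\in W$. We show that Assumption 4.4 at $x$ can be achieved by an arbitrarily small perturbation. The theorem then follows from Lemma 4.5 and Baire's theorem, applied to a countable dense set of points $x$.

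The functions $a=\pi_x(y)$ and $v=1/y_3$ are coordinates on $\mathbb R^3_+$. So small perturbations of $a|_S$ and $v|_S$ come from small perturbations of the embedding.

*Condition (1).* Apply Theorem 2.4. Then approximate a defining function of $S$ by polynomials, so that $S$ and $\Gamma_x$ are also real-analytic.

*Conditions (2) and (4).* Replace $a$ by $a+Q(a)$, where $Q:\mathbb R^2\to\mathbb R^2$ is a small polynomial map of degree at most three. This preserves (1) and analyticity.

The first jets of $Q$ at two distinct points can be prescribed freely. Hence, for $z_1,z_2\in\Gamma_x$ on different rays, the map $Q\mapsto(a_1,\mathbb Re_1,a_2,\mathbb Re_2)$ is a submersion. Equations (4.1) define a submanifold of codimension two in its target, since $D_a\omega'$ is invertible.

By parametric transversality, for almost every $Q$ all balanced pairs are non-degenerate. For the same reason, none lies on the finitely many curves in $\Gamma_x\times\Gamma_x$ on which one point is a cusp or belongs to a double tangent ray. Condition (2) concerns finitely many pairs, and it also holds for almost every $Q$.

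*Condition (3).* Choose a fold point on each component of $\Gamma_x$. Parameterize the image curve there by arclength, and let $\kappa$ be its curvature. From $\dot e=\kappa e^\perp$ we obtain

$$\det(\mathbf c,\dot{\mathbf c},\ddot{\mathbf c})=\pm\big(e\cdot(D_a\omega')e\big)\,\dot\kappa+\text{a function of }(a,e,\kappa).$$

The coefficient of $\dot\kappa$ is non-zero, and $Q$ can change $\dot\kappa$ while fixing $a,e,\kappa$. So the determinant at the chosen point is a non-zero analytic function of $Q$, and it is non-zero for almost every $Q$.

The analytic curve $\mathbf c$ then lies in no plane through $0$, on any component of $\Gamma_x$. Its derivatives must therefore span $\mathbb R^3$ at every point.

*Condition (5).* We now perturb only $v|_S$, which leaves (1)–(4) unchanged. Consider a balanced pair $z_1,z_2$ with common direction $e$. Move the viewpoint to $x+\varepsilon e^\perp$, so that $\pi_x$ becomes $\pi_x-\varepsilon v\,e^\perp$.

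In the basis $e,e^\perp$, and in suitable coordinates $(s,\sigma)$ near the fold $z_i$, the new projection is
$$(s,\sigma)\mapsto\big(s,\ \phi_i(s)\pm\sigma^2-\varepsilon v(s,\sigma)\big),$$
where $d\phi_i/ds=0$ at $z_i$. Its critical curve is $\sigma=\pm\frac\varepsilon2v_\sigma(s,0)+O(\varepsilon^2)$. The image of this curve is the graph of $\phi_i(s)-\varepsilon v(s,0)+O(\varepsilon^2)$.

Let $a_i(\varepsilon)$ be the images of the continued pair, and let dots now denote derivatives at $\varepsilon=0$. By non-degeneracy, $\dot a_i$ depends on $v$ only through $v|_{\Gamma_x}$. Also $\dot a_i\cdot e^\perp=-v(z_i)$.

For $y\in S$ on the ray of $z_i$ we have $R=\sqrt{1+|a_i|^2}/v(y)$. There are two cases.

- If $y=z_i$, then $\frac d{d\varepsilon}v(y)=v_s\,(\dot a_i\cdot e)\pm\frac12v_\sigma^2$. Here $v_\sigma\ne0$, because $S$ is embedded.
- If $y$ is a transversal intersection, use $a=\pi_x$ as a coordinate on $S$ near $y$. Then $\frac d{d\varepsilon}v(y)=\nabla_av\cdot\big(\dot a_i+v(y)e^\perp\big)$. The vector in parentheses has $e^\perp$-component $v(y)-v(z_i)\ne0$.

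In either case, we can change $\partial_{e^\perp}R$ by an arbitrarily small change of $v$ near $y$ that fixes $v(y)$ and $v|_{\Gamma_x}$. This leaves $P$ unchanged, so we can arrange $\nabla R\ne P$. There are finitely many such inequalities, and each is open. We impose them one at a time. ∎
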